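\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newlist{conds}{enumerate}{1}
\setlist[conds]{label={\rm(\arabic*)}, ref=(\arabic*)}
\newlist{parts}{enumerate}{1}
\setlist[parts]{label={\rm(\alph*)}}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathbb F}
\newcommand{\so}{\mathop{\mathfrak{so}}}

\title{Filtered boolean groups and sequential order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Shakhmatov and Shibakov: under
$\diamondsuit$, each ordinal $\sigma\leq\omega_1$ is the sequential order of
some countably compact sequential group. The group is built together with a
chain of subgroups. A single formula, which tells how iterated sequential
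closures climb this chain, gives both bounds on the sequential order.
Successor ordinals, limit ordinals and $\omega_1$ are treated alike.
\end{abstract}

\section{Introduction and notation}

In a sequential space the closure of a set is obtained by adding limits of
convergent sequences over and over. The number of rounds required is the
sequential order of the space, and the Fr\'echet spaces are those in which one
round is enough. For topological groups the possible values of this invariant
depend on set theory. Nyikos~\cite{Ny} asked whether it can lie strictly
between $1$ and $\omega_1$. Shibakov showed that all these values occur under
CH~\cite{ShCH}, and that consistently none of them does~\cite{ShNo}.

Compact sequential groups are metrizable, which makes countable compactness the
natural condition to examine next. Shakhmatov \cite[Questions~7.4 and~7.5]{Sha}
asked whether a countably compact sequential group has to be Fr\'echet, and
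which orders it may have. In the model of~\cite{ShNo} all such groups are
Fr\'echet. On the other hand, Shakhmatov and Shibakov~\cite{SS} proved from
$\diamondsuit$ that every order $\sigma\leq\omega_1$ is attained. Here we give
a much shorter proof of their result (Theorem~\ref{main} below).

The argument in~\cite{SS} is the only earlier proof known to us, and we keep
its general plan. The group is approximated by boolean groups covered by
countably many compact metrizable subgroups. A thin sequence is made convergent
by adjoining a compact group around it, and $\diamondsuit$ ensures that the
resulting precompact topology is sequential. Our height is a variant of the
$\K$-depth of~\cite{SS}, and the idea that a sufficiently deep sequence may be
sent to $0$ comes from there too. Lemmas~\ref{separate} and~\ref{thin} are
versions of the Hahn--Banach and thinning out lemmas of that paper (for
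thinning out see also~\cite{ShLarge}); we include their proofs.

What is different is the control of the sequential order. In~\cite{SS} the
order of $0$ over certain witness sets is preserved by a parity argument, the
upper bound is enforced by transfinite stacks of extensions, and limit orders
require a family of independent summands. We use none of these. Instead, a
chain of subgroups is made part of the data, and the level of a point in this
chain is never revised. Each step of the recursion attends to at most one
sequence, and iterated sequential closures are not considered until the group
is finished.

All topological groups are Hausdorff. For a subset $A$ of a space $Y$ let
$[A]_0=A$, let $[A]_{\eta+1}$ consist of the limits of convergent sequences in
$[A]_\eta$, and take unions at limit ordinals. The space is \emph{sequential}
if $[A]_{\omega_1}=\overline A$ for all $A\subseteq Y$. Its \emph{sequential
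order} $\so(Y)$ is then the least $\sigma$ such that $[A]_\sigma=\overline A$
for all $A\subseteq Y$. If $U$ is clopen, then $[A]_\eta\cap U=[A\cap U]_\eta$
by induction on $\eta$.

A \emph{boolean group} is a vector space over $\F_2$, and a \emph{character} of
it is a homomorphism into $\F_2$. The span of $A$ is denoted by
$\langle A\rangle$. We need the following part of Pontryagin duality (see
\cite[\S\S22, 24]{HR}): the continuous characters of a compact metrizable
boolean group form a countable set and separate points, and every continuous
character of a closed subgroup extends to a continuous character of the whole
group.

The principle $\diamondsuit$ implies CH (see~\cite{Ku}). We use it in this
form: there are $A_\alpha\subseteq\alpha$ and $i_\alpha\in\{0,1\}$, for
$\alpha<\omega_1$, such that
$\{\alpha: A_\alpha=A\cap\alpha,\ i_\alpha=i\}$ is stationary for all
$A\subseteq\omega_1$ and $i\in\{0,1\}$. To derive it from the usual form, code
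$(A,i)$ by the set $\{1+\xi:\xi\in A\}$, with $0$ added when $i=1$.

\section{Basic definitions}

Fix $\sigma$ with $1\leq\sigma\leq\omega_1$, and let $t_\xi$, $\xi<\omega_1$,
list all the ordinals below $\sigma$, with repetitions allowed. Define a club
$C=\{c_\xi:\xi<\omega_1\}$ in $\omega_1$ by
\[
c_0=0,\qquad c_{\xi+1}=c_\xi+1+t_\xi+1,
\]
taking suprema at limits. For $\beta<\omega_1$ put
\[
\beta^*=\beta\ \text{ if }\beta\in C,\qquad
\beta^*=\beta+1\ \text{ if }\beta\notin C.
\]
Note that $\beta\leq\gamma$ implies $\beta^*\leq\gamma^*$.

Our groups will be filtered by subgroups in such a way that taking a limit
leads from level $\beta$ to level $\beta^*$. The levels in $C$ thus act as
stops, and it takes $t_\xi+1$ rounds to get from level $c_\xi+1$ to the next
stop.

\begin{definition}\label{approx}
An \emph{approximation} is a boolean group $H$ together with families $\K$,
$(H^\beta)_{\beta<\omega_1}$ and $X$ that satisfy the conditions below. Here
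$x_n\to x$ means convergence within some member of $\K$, and a character is
called continuous if it is continuous on each member of $\K$.
\begin{conds}[series=all]
\item\label{compacta}
$\K$ is a countable cover of $H$ by subgroups, each carrying a compact
metrizable group topology, and any two members of $\K$ are topological
subgroups of a third;
\item\label{chain}
the $H^\beta$ form a nondecreasing chain of subgroups, $H^0=\{0\}$, and
$H^\beta=H$ for some $\beta<\omega_1$;
\item\label{limits}
if $x_n\in H^\beta$ for all $n$ and $x_n\to x$, then $x\in H^{\beta^*}$;
\item\label{chars}
$X$ is a countable set of continuous characters of $H$;
\item\label{closed}
if $c\in C$ and $x\in H\setminus H^c$, then some $\chi\in X$ vanishes on $H^c$
but not at $x$.
\end{conds}
\end{definition}

By~\ref{compacta}, limits are unique and additive, and every inclusion between
members of $\K$ is a topological embedding. The last condition can always be
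arranged afterwards.

\begin{lemma}\label{separate}
If \ref{compacta}--\ref{chars} hold, then $X$ can be enlarged so that
\ref{compacta}--\ref{closed} hold.
\end{lemma}
\begin{proof}
Only countably many $c\in C$ have $H^c\neq H$, so it suffices to treat one of
them. Let $K_0\subseteq K_1\subseteq\cdots$ be cofinal in $\K$. Since $c^*=c$,
the subgroup $K_n\cap H^c$ is closed in $K_n$ by~\ref{limits}. So the groups
$Q_n=K_n/(K_n\cap H^c)$ are compact and metrizable, each is a closed subgroup
of the next, and their union is $H/H^c$. Extend each continuous character of
each $Q_n$ continuously to $Q_{n+1}$, then to $Q_{n+2}$, and so on. The
countably many characters of $H/H^c$ so obtained separate points. Add to $X$
their compositions with the quotient map $H\to H/H^c$.
\end{proof}

We now measure where a set lies in the chain, up to a compact error.

\begin{definition}\label{height}
The \emph{height} $h(A)$ of a subset $A$ of an approximation $H$ is the least
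$\beta$ such that $A\subseteq H^\beta+K$ for some $K\in\K$.

Let $0<\beta<\omega_1$. The subgroups $H^\gamma+K$ with $\gamma<\beta$ and
$K\in\K$ are called \emph{$\beta$-small}. A sequence $(x_n)$ is
\emph{$\beta$-pure} if its range has height $\beta$ and each $\beta$-small
subgroup contains $x_n$ for only finitely many $n$. It is \emph{$\beta$-free}
if it is linearly independent and its span meets each $\beta$-small subgroup in
a finite set.
\end{definition}

\begin{lemma}\label{thin}
Let $H$ be an approximation and $0<\beta<\omega_1$.
\begin{parts}
\item If the sets $P_0\supseteq P_1\supseteq\cdots$ all have height $\beta$,
then there is a $\beta$-pure sequence $(a_n)$ with $a_n\in P_n$.
\item Every $\beta$-pure sequence has a $\beta$-free subsequence.
\end{parts}
\end{lemma}
\begin{proof}
The $\beta$-small subgroups form a countable directed cover of $H$. Let
$S_0\subseteq S_1\subseteq\cdots$ be cofinal among them. For (a), pick
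$a_n\in P_n\setminus S_n$.

For (b), let $r(x)$ be the least $m$ with $x\in S_m$. Along a $\beta$-pure
sequence $r$ tends to infinity, so $r$ is positive and strictly increasing on
some subsequence. A nonempty sum of distinct terms of this subsequence has the
same value of $r$ as its last term. Hence no such sum is $0$, and each $S_m$
contains only finitely many of them.
\end{proof}

\section{Extensions of filtered boolean groups}

This section describes how to make a sequence converge without changing the
level of any old point.

\begin{definition}\label{extension}
An approximation $(H',\K',(H'^\beta),X')$ is an \emph{extension} of
$(H,\K,(H^\beta),X)$ if
\begin{conds}[resume=all]
\item\label{ext.levels}
$H$ is a subgroup of $H'$, $\K\subseteq\K'$ with the same topologies, and
$H'^\beta\cap H=H^\beta$ for all $\beta$;
\item\label{ext.chars}
each $\chi\in X$ is assigned an extension in $X'$, again written $\chi$, which
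vanishes on $H'^c$ whenever $c\in C$ and $\chi$ vanishes on $H^c$.
\end{conds}
\end{definition}

Extensions compose. Given a countable chain of extensions, with compatible
assignments in~\ref{ext.chars}, we may take the unions of the groups, of the
families $\K$, of the $\beta$-th levels, and of the successive extensions of
each character. The result is an approximation that extends every term of the
chain. Indeed, \ref{limits} holds by~\ref{ext.levels}, as each member of $\K$
comes from one term of the chain, and \ref{closed} holds by~\ref{ext.chars}.

\begin{lemma}\label{glue}
Let $H$ be an approximation, $0<\beta<\omega_1$ and $p\in H^{\beta^*}$. Let
$(d_n)$ be a $\beta$-free sequence in $H^\beta+p$ such that $\chi(d_n)\to0$ for
all $\chi\in X$. Then $H$ has an extension $H'$ in which $d_n\to0$ and the sums
$d_0+\dots+d_n$ converge to a point outside $H$. Moreover,
\begin{conds}[resume=all]
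\item\label{where}
$H'=H+H'^{\beta^*}$, and $H'^\gamma=H^\gamma$ for all $\gamma<\beta^*$.
\end{conds}
\end{lemma}
\begin{proof}
Let $D=\langle d_n:n\in\omega\rangle$, so that
$D\subseteq H^\beta+\{0,p\}\subseteq H^{\beta^*}$. Embed $D$ in the compact
group $L=\F_2^\omega$ by identifying $d_n$ with the $n$-th unit vector, and put
\[
H'=(H\oplus L)/\{(d,d):d\in D\}.
\]
We regard $H$ and $L$ as subgroups of $H'$; then $H'=H+L$ and $H\cap L=D$.

For $K\in\K$ the addition map $K\times L\to K+L$ has a finite kernel, because
$K=H^0+K$ is $\beta$-small and so $K\cap L=K\cap D$ is finite. The quotient
topology therefore makes $K+L$ a compact metrizable group. It contains $K$ and
$L$ as topological subgroups, and it is a topological subgroup of $K_1+L$ when
$K\subseteq K_1\in\K$. Thus $\K'=\K\cup\{K+L:K\in\K\}$
satisfies~\ref{compacta}. In $L$ we have $d_n\to0$ and
$d_0+\dots+d_n\to(1,1,\dots)\notin D$.

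Put
\[
H'^\gamma=H^\gamma\ \text{ for }\gamma<\beta^*,\qquad
H'^\gamma=H^\gamma+L\ \text{ for }\gamma\geq\beta^*.
\]
Then \ref{chain} and~\ref{where} are clear, and \ref{ext.levels} holds since
$(H^\gamma+L)\cap H=H^\gamma+D$ and $D\subseteq H^{\beta^*}$.

To check~\ref{limits}, let $x_n\in H'^\gamma$ converge to $x$ in $K+L$. Write
$x_n=k_n+l_n$ with $k_n\in K$ and $l_n\in L$. Passing to a subsequence, assume
that $k_n\to k$ in $K$ and $l_n\to l$ in $L$, so that $x=k+l$.

If $\gamma<\beta$, then $x_n\in H^\gamma$, so all the points $l_n=x_n+k_n$ lie
in the finite set $D\cap(H^\gamma+K)$. Hence $l_n=l\in D$ for large $n$. Thus
$x_n\to x$ already in $H$, and $x\in H^{\gamma^*}$.

If $\gamma\geq\beta$, then
$k_n=x_n+l_n\in(H^\gamma+L)\cap H=H^\gamma+D\subseteq H^\gamma+\{0,p\}$. Choose
$q\in\{0,p\}$ with $k_n+q\in H^\gamma$ for infinitely many $n$. Then
$k+q\in H^{\gamma^*}$ by~\ref{limits} for $H$. Since $\gamma^*\geq\beta^*$, we
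have $q\in H^{\gamma^*}$, and so $x=k+l\in H^{\gamma^*}+L=H'^{\gamma^*}$.

Finally, let $\chi\in X$. As $\chi(d_n)=0$ for almost all $n$, the formula
$\chi(l)=\sum_n l(n)\chi(d_n)$ defines a continuous character of $L$ that
agrees with $\chi$ on $D$. This extends $\chi$ to a continuous character of
$H'$. If $\chi$ vanishes on $H^c$ and $c\geq\beta^*$, then it vanishes on $D$
and hence on $L$; for $c<\beta^*$ there is nothing to check. So
\ref{ext.chars} holds, and Lemma~\ref{separate} provides $X'$.
\end{proof}

A pure sequence can always be given a new limit. If it is at most one round
away from a stop, and the characters permit it, it can also be sent to $0$.

\begin{lemma}\label{converge}
Let $(a_n)$ be a $\beta$-pure sequence in an approximation $H$.
\begin{parts}
\item There is an extension satisfying~\ref{where} in which a subsequence of
$(a_n)$ converges to a point outside $H$.
\item If $\beta^*\in C$ and $\chi(a_n)\to0$ for all $\chi\in X$, then there is
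an extension satisfying~\ref{where} in which a subsequence of $(a_n)$ converges
to $0$.
\end{parts}
\end{lemma}
\begin{proof}
Write $a_n=b_n+k_n$, where $b_n\in H^\beta$ and the $k_n$ lie in one member of
$\K$. Passing to a subsequence, assume that $k_n\to k$. Since $\K$ is directed,
the sequences $(b_n)$ and $(b_n+k)$ are $\beta$-pure as well.

(a) By Lemma~\ref{thin}(b) and a diagonal argument we may assume that $(b_n)$
is $\beta$-free and that $\chi(b_n)$ is eventually constant for each
$\chi\in X$. Then Lemma~\ref{glue} applies to $d_n=b_n+b_{n+1}$ and $p=0$. In
the extension, $b_{n+1}=b_0+d_0+\dots+d_n$ converges to a point outside $H$,
and hence so does $a_n$.

(b) For every $\chi\in X$ and all large $n$ we have
$\chi(b_n+k)=\chi(a_n)=0$. In particular $\chi(k)=0$ whenever $\chi$ vanishes
on $H^{\beta^*}$, so $k\in H^{\beta^*}$ by~\ref{closed}. By
Lemma~\ref{thin}(b) we may assume that the sequence $d_n=b_n+k$ is
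$\beta$-free. Apply Lemma~\ref{glue} with $p=k$. In the extension,
$a_n=d_n+(k_n+k)\to0$.
\end{proof}

\section{The group and its sequential order}

Assume $\diamondsuit$. We build a chain of extensions
$(G_\alpha,\K_\alpha,(G_\alpha^\beta),X_\alpha)$, $\alpha<\omega_1$, such that
$G_\alpha=G_\alpha^\alpha$. By CH an approximation has at most $\omega_1$
points. So we may take each $G_\alpha$ to be a subset of $\omega_1$, drawing
the new points at each step from a fresh piece of a fixed partition of
$\omega_1$ into $\omega_1$ uncountable sets. Write $h_\alpha$ for the height in
$G_\alpha$, and put $B_\alpha=A_\alpha\cap G_\alpha$.

Start with the trivial group and take unions at limits. Given $G_\alpha$, first
form an extension $H_\alpha$ as follows.
\begin{conds}[resume=all]
\item\label{step.new}
If $i_\alpha=0$ and $\beta=h_\alpha(B_\alpha)>0$, pick a $\beta$-pure sequence
in $B_\alpha$ by Lemma~\ref{thin}(a), and apply Lemma~\ref{converge}(a) to it.
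\item\label{step.zero}
If $i_\alpha=1$ and some sequence in $B_\alpha$ satisfies the hypotheses of
Lemma~\ref{converge}(b) for some $\beta$, apply Lemma~\ref{converge}(b) to one
such sequence.
\end{conds}
In all other cases let $H_\alpha=G_\alpha$. Heights in $G_\alpha$ are at most
$\alpha$, so $H_\alpha=H_\alpha^{\alpha+1}$ by~\ref{where}.

Next add new generators, to keep the levels apart. Let $F$ be a boolean group
with basis $\{f_\beta:\beta\leq\alpha\}$, and put
\[
G_{\alpha+1}=H_\alpha\oplus F,\qquad
G_{\alpha+1}^\gamma=H_\alpha^\gamma\oplus
\langle f_\beta:\beta\leq\alpha,\ \beta<\gamma\rangle.
\]
Let $\K_{\alpha+1}$ consist of the products $K\oplus E$, where $K$ is one of
the compact groups of $H_\alpha$ and $E$ is a finite subgroup of $F$.
Condition~\ref{limits} persists because the $F$-coordinate of a convergent
sequence is eventually constant. Extend the characters of $H_\alpha$ by zero on
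$F$, and obtain $X_{\alpha+1}$ from Lemma~\ref{separate}. This completes the
recursion.

Put $G=\bigcup_\alpha G_\alpha$, $G^\beta=\bigcup_\alpha G_\alpha^\beta$ and
$\K=\bigcup_\alpha\K_\alpha$. Through its successive extensions, each
$\chi\in X_\alpha$ becomes a character of $G$. Let $\U_\alpha$ consist of $G$
and the finite intersections of the kernels of these characters, and let
$\U=\bigcup_\alpha\U_\alpha$. Give $G$ the group topology with base $\U$ at
$0$. It is Hausdorff by~\ref{closed} with $c=0$. On each $K\in\K$ it induces a
Hausdorff topology coarser than the given compact one, so the two coincide.

For $A\subseteq G$ let $h(A)$ be the least $\beta<\omega_1$ such that
$A\subseteq G^\beta+K$ for some $K\in\K$, and let $h(A)=\omega_1$ if there is
none. We record two facts.
\begin{conds}[resume=all]
\item\label{trace}
$(G^\beta+K)\cap G_\alpha=G_\alpha^\beta+K$ for all $K\in\K_\alpha$;
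\item\label{proper}
$h(G^{\beta+1})=\beta+1$ for all $\beta<\omega_1$.
\end{conds}
The first follows from~\ref{ext.levels}. For the second, given $K\in\K$, take
$\alpha\geq\beta$ with $K\in\K_\alpha$. The generator $f_\beta$ added at step
$\alpha$ lies in $G^{\beta+1}_{\alpha+1}$ but not in $G^\beta_{\alpha+1}+K$, so
by~\ref{trace} it is not in $G^\beta+K$.

The next lemma is the only place where the guessing property is used.

\begin{lemma}\label{reflect}
Let $A\subseteq G$ and $i\in\{0,1\}$. There are arbitrarily large limit
ordinals $\delta\in C$ such that $i_\delta=i$, $B_\delta\subseteq A$, and
\[
h_\delta(B_\delta\cap U)=\min\{h(A\cap U),\delta\}\quad
\text{for all }U\in\U_\delta.
\]
\end{lemma}
\begin{proof}
For $\alpha<\omega_1$ choose $g(\alpha)<\omega_1$ so large that the following
countably many requirements are met, where $U\in\U_\alpha$, $K\in\K_\alpha$ and
$\gamma<\alpha$. First, if $\beta=h(A\cap U)$ is countable, then
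$A\cap U\subseteq G^\beta+K'$ for some $K'\in\K_{g(\alpha)}$. Second, if
$(A\cap U)\setminus(G^\gamma+K)$ is nonempty, then it meets
$g(\alpha)\cap G_{g(\alpha)}$.

The limit ordinals $\delta\in C$ closed under $g$ form a club, so arbitrarily
large ones have $A_\delta=A\cap\delta$ and $i_\delta=i$. For such a $\delta$ we
have $B_\delta=A\cap\delta\cap G_\delta$, and every member of $\U_\delta$ or
$\K_\delta$ appears before stage $\delta$. The inequality $\leq$ follows from
the first requirement, \ref{trace}, and $G_\delta=G_\delta^\delta$. If
$\gamma<\min\{h(A\cap U),\delta\}$ and $K\in\K_\delta$, the second requirement
gives a point of $B_\delta\cap U$ outside $G^\gamma+K$. This proves $\geq$.
\end{proof}

\begin{lemma}\label{generic}
The group $G$ has the following properties.
\begin{parts}
\item Every sequence in $G$ has a subsequence that converges within a member of
$\K$. In particular, $G$ is countably compact.
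\item If $h(A)=\beta\in\omega_1\setminus C$, then $h([A]_1)>\beta$.
\item Suppose that $0\in\overline A$ and $h(A\cap U)=\beta$ for all $U\in\U$,
where either $\beta=\omega_1$ or $\beta^*\in C$. Then $0\in[A]_1$.
\end{parts}
\end{lemma}
\begin{proof}
(a) Let $A$ be the range of the sequence. It suffices to find $K\in\K$ such
that $A\subseteq K$ or $A\cap K$ is infinite. If $h(A)=0$, the first
alternative holds. Otherwise take $\delta$ from Lemma~\ref{reflect} with $i=0$.
Then $h_\delta(B_\delta)>0$, so by~\ref{step.new} a sequence in
$A\cap G_\delta$ converges, within some $K\in\K$, to a point outside
$G_\delta$. Hence $A\cap K$ is infinite.

(b) Let $K\in\K$. Take $\delta>\beta$ from Lemma~\ref{reflect} with $i=0$, so
large that $K\in\K_\delta$. Then $h_\delta(B_\delta)=\beta$, and $\beta>0$
because $0\in C$. So \ref{step.new} yields a point
$x\in[A]_1\cap(H_\delta\setminus G_\delta)$. Since $\beta<\beta^*$,
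\ref{ext.levels} and~\ref{where} give
\[
(G^\beta+K)\cap H_\delta=H_\delta^\beta+K=G_\delta^\beta+K\subseteq G_\delta.
\]
Thus $x\notin G^\beta+K$. As $K$ was arbitrary, $h([A]_1)>\beta$.

(c) If $\beta=0$, then $A\cup\{0\}$ lies in a metrizable subspace $K\in\K$, and
we are done. Otherwise take $\delta$ from Lemma~\ref{reflect} with $i=1$,
choosing $\delta>\beta$ if $\beta$ is countable. Put
$\gamma=\min\{\beta,\delta\}$. Then $\gamma>0$ and, as $\delta\in C$, we have
$\gamma^*\in C$ in either case. Let $U_0\supseteq U_1\supseteq\cdots$ be
members of $\U_\delta$ such that each member of $\U_\delta$ contains one of
them. All the sets $B_\delta\cap U_n$ have height $\gamma$ in $G_\delta$, so
Lemma~\ref{thin}(a) gives a $\gamma$-pure sequence with
$a_n\in B_\delta\cap U_n$. Clearly $\chi(a_n)\to0$ for all $\chi\in X_\delta$.
Hence \ref{step.zero} applies at step $\delta$, and some sequence in
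$B_\delta\subseteq A$ converges to $0$.
\end{proof}

It follows that the height of a set grows by exactly one in each round, until
it reaches a stop.

\begin{lemma}\label{growth}
Let $h(A)=\beta<\omega_1$, and let $c$ be the least element of $C$ with
$c\geq\beta$. Then
\[
h([A]_\eta)=\min\{\beta+\eta,c\}\quad\text{for all }\eta<\omega_1.
\]
\end{lemma}
\begin{proof}
We first show that $[G^\gamma+K]_1\subseteq G^{\gamma^*}+K$ for all
$\gamma<\omega_1$ and $K\in\K$. Suppose $y_n+k_n$ converges to $x$ in $G$,
where $y_n\in G^\gamma$ and $k_n\in K$. By Lemma~\ref{generic}(a) we may assume
that $y_n\to y$ within a member of some $\K_\alpha$, and also that
$k_n\to k\in K$. Then $y\in G^{\gamma^*}$ by~\ref{ext.levels}
and~\ref{limits}, and $x=y+k$.

Put $\beta_\eta=\min\{\beta+\eta,c\}$. Then $\beta_{\eta+1}=\beta_\eta^*$, and
$\beta_\lambda=\sup_{\eta<\lambda}\beta_\eta$ for limit $\lambda$. Fix $K\in\K$
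with $A\subseteq G^\beta+K$. By the first paragraph and induction,
$[A]_\eta\subseteq G^{\beta_\eta}+K$, so $h([A]_\eta)\leq\beta_\eta$. Equality
follows by another induction: use Lemma~\ref{generic}(b) to pass from $\eta$ to
$\eta+1$ when $\beta_\eta<c$, and the monotonicity of $h$ at all other steps.
\end{proof}

\begin{theorem}[$\diamondsuit$; Shakhmatov and Shibakov~\cite{SS}]\label{main}
Every ordinal $\sigma\leq\omega_1$ is the sequential order of a countably
compact sequential boolean group.
\end{theorem}
\begin{proof}
For $\sigma=0$ take the trivial group. For $\sigma\geq1$ take the group $G$
built above, which is countably compact by Lemma~\ref{generic}(a).

We claim that $\overline A=[A]_\sigma$ for all $A\subseteq G$. By translation
it suffices to show that $0\in\overline A$ implies $0\in[A]_\sigma$. Choose
$V\in\U$ for which $\beta=h(A\cap V)$ is least, and replace $A$ by $A\cap V$.
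Now $h(A\cap U)=\beta$ for all $U\in\U$. If $\beta\in C$ or $\beta=\omega_1$,
then $0\in[A]_1$ by Lemma~\ref{generic}(c). Otherwise
$c_\xi<\beta<c_{\xi+1}$ for some $\xi$. By Lemma~\ref{growth}, the sets
$[A]_{t_\xi}\cap U=[A\cap U]_{t_\xi}$, $U\in\U$, all have the same height
\[
\gamma=\min\{\beta+t_\xi,c_{\xi+1}\}.
\]
Since $\beta\geq c_\xi+1$, this ordinal is either $c_{\xi+1}$ or its
predecessor $c_\xi+1+t_\xi$, so $\gamma^*\in C$. Applying
Lemma~\ref{generic}(c) to $[A]_{t_\xi}$ we get
$0\in[A]_{t_\xi+1}\subseteq[A]_\sigma$. Thus $G$ is sequential and
$\so(G)\leq\sigma$.

Now let $t<\sigma$, say $t=t_\xi$, and put $A=G^{c_\xi+1}$. By~\ref{proper} and
Lemma~\ref{growth},
\[
h([A]_t)=c_\xi+1+t<c_{\xi+1}=h([A]_{t+1}).
\]
So $[A]_t$ is not closed, and $\so(G)>t$. Hence $\so(G)=\sigma$.
\end{proof}

For countable $\sigma$ the example can be taken separable, as in~\cite{SS}. For
each $t<\sigma$ pick a set $P_t\subseteq G$ and a point
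$x_t\in[P_t]_{t+1}\setminus[P_t]_t$. Sequential spaces have countable
tightness, so $x_t$ lies in the closure of a countable set $Q_t\subseteq P_t$.
The closure of $\langle\bigcup_{t<\sigma}Q_t\rangle$ in $G$ is then a separable
countably compact sequential group of order $\sigma$.

The independence result of~\cite{SS} follows as it does there.

\begin{corollary}
If ZFC is consistent, it does not decide whether every countably compact
sequential group is Fr\'echet.
\end{corollary}
\begin{proof}
The statement fails under $\diamondsuit$ by Theorem~\ref{main} with $\sigma=2$,
and it holds in the model of~\cite{ShNo}.
\end{proof}

Apart from CH, our proof draws on $\diamondsuit$ only through
Lemma~\ref{reflect}. That lemma is applied to uncountable sets, so the argument
leaves open the following problem from~\cite{SS}.

\begin{question}
Can $\diamondsuit$ be weakened to CH in Theorem~\ref{main}?
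\end{question}

\end{document}
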